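\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Bog}{\mathfrak B}
\newcommand{\BMO}{\mathrm{BMO}}
\newcommand{\VMO}{\mathrm{VMO}}
\newcommand{\BP}{\dot B^{-1+3/p}_{p,\infty}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esup}{ess\,sup}
\DeclareMathOperator*{\eliminf}{ess\,lim\,inf}
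\allowdisplaybreaks

\begin{document}
\title[Inhomogeneous Navier-Stokes system with unbounded density]{Critical well-posedness and self-similar solutions of the inhomogeneous Navier-Stokes system with unbounded density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and uniqueness for the 3-D inhomogeneous incompressible Navier-Stokes system in a critical framework where the density has neither an upper bound nor a positive lower bound. It suffices that $\log\rho_0$ be small in $\BMO$ and that the initial momentum be small in $\BP$ for some $p\in(3,\infty)$. The function $\log\rho_0$ may also contain an arbitrarily large $\VMO$ part and an arbitrarily large jump across a $C^1$ surface. If $\log\rho_0$ has any positive amount of scale invariant smoothness, the same holds for momenta small in $\BMO^{-1}$. As an application, for small $|\alpha|$ we obtain forward self-similar solutions with initial density homogeneous of degree $\alpha$ and similarity variable $x/t^{1/(2+\alpha)}$.
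\end{abstract}
\maketitle

\section{Introduction}
This paper deals with the motion in $\R^+\times\R^3$ of a viscous incompressible fluid of variable density:
\begin{equation}\label{INS}
\left\{\begin{array}{l}
\partial_t\rho+\dive(\rho u)=0,\\
\partial_t(\rho u)+\dive(\rho u\otimes u)-\Delta u+\nabla P=0,\\
\dive u=0,\\
(\rho,\PP(\rho u))|_{t=0}=(\rho_0,\PP m_0).
\end{array}\right.
\end{equation}
The unknowns are the density $\rho$, the velocity $u$ and the pressure $P$, and $\PP$ is the Leray projector; see \cite{Lions}.

The system has two independent scalings. If $R,\mu>0$ and $\tau=\mu R^2$, then
\begin{equation}\label{scaling}
(\rho,u,P)(t,x)\longmapsto(\mu^{-1}\rho,\ \tau R^{-1}u,\ \tau P)(\tau t,x_0+Rx)
\end{equation}
maps solutions to solutions. It replaces $m_0$ by $Rm_0(x_0+R\,\cdot)$ and $\log\rho_0$ by $\log\rho_0(x_0+R\,\cdot)-\log\mu$. It is therefore natural to look for a theory which constrains only a critical norm of the momentum and the mean oscillation of $\log\rho_0$.

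For $\rho\equiv1$, small data generate global solutions in $\BP$ \cite{CMP}, in Besov-Morrey spaces \cite{KY} and in $\BMO^{-1}$ \cite{KT}. The critical theory of \eqref{INS} began with Danchin \cite{D03}. Large variations of a continuous density were treated by Abidi, Gui and Zhang \cite{AGZ}, and small jumps by Danchin and Mucha \cite{DM} and by Huang, Paicu and Zhang \cite{HPZ}. For bounded densities and critical velocities of positive regularity, see \cite{Z,DW,HSWZ,DV}. Hao, Shao, Wei, Zhang and Zhang \cite{HSWZZ} reached the Cannone-Meyer-Planchon class.

More recently, Hu, Nguyen, Shao, Wei, Zhang and Zhang \cite{HN} proved global existence for $\rho_0\in C^2$ and $u_0\in L^2$ when $\|\rho_0-1\|_{L^\infty}+\|u_0\|_{\BMO^{-1}}$ is small in terms of $\|\rho_0\|_{C^2}+\|u_0\|_{L^2}$. They left open both uniqueness and the removal of this dependence.

All these results require $\rho_0\in L^\infty$. Unbounded densities were studied by Adogbo, Mucha and Szlenk \cite{AMS}, for subcritical velocities.

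\subsection{Main results}
Our starting point is the following theorem.

\begin{thm}[\cite{HSWZZ}]\label{old}
Let $3<p<\infty$. If $\|\rho_0-1\|_{L^\infty}+\|m_0\|_{\BP}<\ve$ with $\ve$ small enough, then \eqref{INS} has a global strong solution with
\[
t^{\frac12-\frac3{2p}}\|u(t)\|_{L^p}+t^{\frac12}\|u(t)\|_{L^\infty}+t\|\nabla u(t)\|_{L^\infty}\le C\ve .
\]
For $p<6$ it is unique in the class in which it is constructed.
\end{thm}

We write $\av f_B$ for the average of $f$ over a ball $B$, $R$ for the radius of $B$, and $d_hf=f(\cdot+h)-f$. For $0\le\theta<1$, the Besov-Morrey space $\cB^\theta$ is defined by the dilation invariant seminorm
\[
\|f\|_{\cB^\theta}=\sup_B\ \sup_{0<|h|\le R}(R/|h|)^\theta\av{|d_hf|^2}_B^{1/2}.
\]
These spaces decrease with $\theta$, and $\cB^0=\BMO$. H\"older's inequality gives $\dot B^{3/p}_{p,\infty}\subset\cB^{3/p}$ for $p>3$. The space $\cB^{1/2}$ contains $\log|x|$, $\log|x_3|$ and the indicator functions of bounded Lipschitz domains. We write $f\in\VMO$ if $f\in\BMO$ and
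\[
O_f(R)=\sup_x\av{|f-\av f_{B(x,R)}|}_{B(x,R)}
\]
tends to zero both as $R\to0$ and as $R\to\infty$.

We take $m_0=\dive F_0$. A \emph{weak solution} is a pair $(\rho,u)$ with $\rho\ge0$, $\dive u=0$ and $\rho,u,\rho|u|^2\in L^1_{loc}([0,\infty)\times\R^3)$ which satisfies the mass equation with datum $\rho_0$ in distributions, and
\begin{equation}\label{weak}
\iint\rho u\cdot(\partial_t\psi+u\cdot\nabla\psi)+u\cdot\Delta\psi=\int F_0:\nabla\psi(0)
\end{equation}
for all divergence-free $\psi\in C_c^\infty([0,\infty)\times\R^3)$.

Without bounds on the density, the diffusion length is no longer $\sqrt t$. We set
\[
\mu_B=\av{\rho_0}_B,\qquad\tau(B)=\mu_BR^2,\qquad\ell(t,x)=\inf\{R:\tau(B(x,R))\ge t\}.
\]
Let $|z|_B=\sup\{|\av{z\cdot\varphi}_B|:\varphi\in C_c^\infty(B),\ R\|\nabla\varphi\|_{L^\infty}\le1\}$. Given $0\le\kappa\le\beta$, define
\begin{align*}
K(u)&=\esup_{t,x}\bigl(t|u|/\ell+t|\nabla u|\bigr),\qquad
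\|z\|_\cX=\|\sqrt\rho z\|_\cY+\|z\|_\cL,\\
\|y\|_\cY&=\sup_B\sup_{t\le\tau(B)}\Bigl(\frac{\tau(B)}t\Bigr)^{\kappa}\Bigl(\int_0^t\av{|y(s)|^2}_B\,ds\Bigr)^{1/2},\\
\|z\|_\cL&=\sup_B\sup_{t\le\tau(B)}\Bigl(\frac{\tau(B)}t\Bigr)^{\beta}\Bigl(\mu_B\int_0^t|z(s)|_B^2\,ds\Bigr)^{1/2}.
\end{align*}
Both $K(u)$ and $\|u\|_\cX$ are invariant under \eqref{scaling}. For $\rho_0\equiv1$ and $\kappa=0$, the norm of $\cY$ is the Carleson norm of \cite{KT}. The norm of $\cL$ measures the decay of averages over large balls.

\begin{thm}\label{main}
Let $\theta_1,\theta_2\in[0,\frac12]$ with $\theta_1+\theta_2>0$, and let $\kappa=\theta_2/300$. Let
\[
\varrho=\exp(b_0+c_\Omega\mathbf 1_\Omega),
\]
where $b_0\in\cB^{\theta_1}\cap\VMO$ and $c_\Omega\in\R$ are arbitrary, and $\Omega$ is a bounded open set with $C^1$ boundary. There are positive constants $\ve_0,c_1,C,\beta$, depending only on $\theta_1,\theta_2,\varrho$, with $\beta=\kappa$ if $\theta_2>0$, such that the following holds. If
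\begin{equation}\label{small}
\rho_0=\varrho e^b,\qquad m_0=\dive F_0,\qquad\|b\|_{\cB^{\theta_1}}+\|F_0\|_{\cB^{\theta_2}}\le\ve_0,
\end{equation}
then \eqref{INS} has a global weak solution with the following properties:
\begin{itemize}
\item $K(u)+\|u\|_\cX\le C\|F_0\|_{\cB^{\theta_2}}\le c_1$;
\item $u_t,\nabla^2u,\nabla P\in L^\infty_{loc}(\R^+;L^{10/3}_{loc})$, and $\rho$ is transported by the flow of $u$, which consists of measure preserving homeomorphisms;
\item it is the only weak solution with $K(u)+\|u\|_\cX\le c_1$.
\end{itemize}
If $(\rho_0,\bar F_0)$ also satisfies \eqref{small}, the corresponding velocities obey $\|u-\bar u\|_\cX\le C\|F_0-\bar F_0\|_{\cB^{\theta_2}}$.
\end{thm}

Elements of $\BP$ and of $\BMO^{-1}$ are divergences of elements of $\dot B^{3/p}_{p,\infty}$ and of $\BMO$, respectively, with comparable norms. Also $\dot B^{3/p}_{p,q}\subset\VMO$ for $p,q<\infty$. This gives the following special cases.

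\begin{cor}\label{cases}
Let $3<p<\infty$. System \eqref{INS} has a global solution, unique in the sense of Theorem \ref{main}, in each of the following cases:
\begin{enumerate}
\item $\|\log\rho_0\|_\BMO+\|m_0\|_{\BP}\le\ve(p)$;
\item $\log\rho_0\in\VMO$ is of any size and $\|m_0\|_{\BP}\le\ve(p,\rho_0)$;
\item $\|\log\rho_0\|_{\dot B^{3/p}_{p,\infty}}+\|m_0\|_{\BMO^{-1}}\le\ve(p)$;
\item $\log\rho_0\in\dot B^{3/p}_{p,q}$, $q<\infty$, is of any size and $\|m_0\|_{\BMO^{-1}}\le\ve(\rho_0)$.
\end{enumerate}
\end{cor}

\begin{rmk}
Case (1) contains the data of Theorem \ref{old}, for small enough $\ve$. For those data $\ell\sim\sqrt t$, and the $L^p$ bound gives $\int_0^t\av{|u|^2}_B\le C\ve^2(t/R^2)^{3/p}$. So the solutions of Theorem \ref{old} lie in our uniqueness class for every $p<\infty$. The main gain, however, is that $\rho_0$ and $1/\rho_0$ may be unbounded, even on every open set. Simple admissible densities, for $\BMO^{-1}$ momenta as well, are $|x|^\alpha$ and $|x_3|^\alpha$ with $|\alpha|$ small, and $(\log(e+|x|^{-1}))^k$ with any $k\in\R$.
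\end{rmk}

The self-similar solutions of \cite{HSWZZ} have densities homogeneous of degree zero. The second scaling now yields a continuum of other similarity exponents.

\begin{thm}\label{self}
In case (1) of Corollary \ref{cases}, suppose that $\rho_0$ is homogeneous of degree $\alpha$ and $m_0$ of degree $-1$. For instance, $\rho_0=|x|^\alpha e^{k(x/|x|)}$ is allowed if $|\alpha|+\|k\|_{L^\infty}$ is small. Then
\[
\rho(t,x)=t^{\frac\alpha{2+\alpha}}\rho\bigl(1,xt^{-\frac1{2+\alpha}}\bigr),\qquad
u(t,x)=t^{-\frac{1+\alpha}{2+\alpha}}u\bigl(1,xt^{-\frac1{2+\alpha}}\bigr).
\]
\end{thm}

\begin{rmk}
Some restriction on the size of $b$ is necessary, since $|x|^{-3}$ is not locally integrable. We do not determine the best threshold. We make no claim for $\theta_1=\theta_2=0$, or for densities vanishing on a set of positive measure.
\end{rmk}

\subsection{Difficulties and main ideas}
The proof of Theorem \ref{old} absorbs $(\rho-1)u$ by maximal regularity, which requires $\rho-1$ to be small in $L^\infty$. Here even the $\BMO$ norm of $\log\rho(t)$ is not under control, because $\|\nabla u(t)\|_{L^\infty}$ may be of order $1/t$. What survives is that particles move less than $\ell(t,x)$. Hence the averages of high powers of $\rho(t)^{\pm1}$ remain controlled on balls of radius at least $\ell(t,x)$. The length $\ell$ is the analogue of Shen's critical radius \cite{Shen} for the potential $\rho_0/t$. Smallness of the logarithm of a weight in $\BMO$ has been used in elliptic theory in \cite{BDGP}.

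Everything rests on one linear estimate, Proposition \ref{linear}. Locally, we test the equation with the solution of a backward Stokes problem having the true density as coefficient. The energy estimate for this problem needs no regularity of $\rho$, and a Carleson embedding controls the convection term. (A different proof of the Koch-Tataru estimate based on maximal regularity is given in \cite{AF}.) The localization leaves a smooth average of the velocity. We write the corresponding test field as a gradient plus $\varrho$ times a series of divergence-free fields, supported on larger and larger balls. The series converges because either the velocity or the oscillation of the density is sparse. This is the role of $\theta_1+\theta_2>0$.

We apply the linear estimate to $u$ and to two divergence-free combinations of its time derivatives. The use of material derivatives goes back to Hoff \cite{H95}, and the equation for $\dot u$ is the one used in \cite{DW,HSWZZ}. For uniqueness we compare two solutions along their flows and argue by duality, in the spirit of \cite{H06}. The observation that a small bound on $t\nabla u$ can replace $\nabla u\in L^1_tL^\infty$ is taken from \cite{HSWZ,HSWZZ}.

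\subsection{Notations}
\begin{itemize}
\item $B_R=B(0,R)$, $D_t=\partial_t+u\cdot\nabla$, $\dot u=D_tu$, $\ddot u=D_t\dot u$, and $r=15/8$. Thus $W^{1,r}\subset L^5$ and $W^{2,r}\subset L^\infty$.
\item $J_\lambda$ is convolution with a standard mollifier supported in $B_\lambda$, and $M$ is the uncentered maximal operator.
\item \emph{Case I} is $\theta_2>0$, and \emph{Case II} is $\theta_2=0<\theta_1$. A \emph{modulus} is an increasing concave function $\omega$ with $\omega(0+)=0$. In Case II all moduli are required to be powers $\lambda^\gamma$.
\item $\delta=\|b\|_{\cB^{\theta_1}}$. Constants may depend on $\theta_1,\theta_2,\varrho$, but not on $\delta$ once it is small.
\item $\Bog$ is the Bogovskii operator of a ball or an annulus: $\dive\Bog f=f$ when $\int f=0$, and $\Bog$ is bounded from $W_0^{k,q}$ to $W_0^{k+1,q}$ for $k\ge0$, $1<q<\infty$ \cite[Ch.~III]{Galdi}.
\end{itemize}

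Section \ref{S2} collects the properties of the density, and Section \ref{S3} proves the linear estimate. Theorems \ref{main} and \ref{self} are proved in Section \ref{S4}. Two lemmas which do not involve time are proved in Appendix \ref{SA}.

\section{The density and the viscous scale}\label{S2}

\subsection{The background density}
We use only the following properties of $\varrho$. They are invariant under translations, dilations and multiplication of $\varrho$ by constants.
\begin{itemize}
\item[(B1)] For each $\eta>0$, $\log\varrho$ is the sum of a function bounded by $C_\eta$ and a function of $\BMO$ norm at most $\eta$.
\item[(B2)] $\av{|d_h\log\varrho|}_B\le C\omega(|h|/R)$ for $|h|\le R$ and some modulus $\omega$.
\item[(B3)] For each $\eta>0$ there is an interval $[R_1,C_\eta R_1]$ such that, on every ball whose radius lies outside it, $\log\varrho$ is within $\eta$ in mean of a function of one linear coordinate whose oscillation is at most $|c_\Omega|$.
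\end{itemize}

\begin{lem}\label{approx}
The density $\varrho$ of Theorem \ref{main} satisfies (B1)--(B3). There are smooth functions $\log\varrho_n,b_n,F_{0,n}$, each constant outside a ball, which converge in $L^2_{loc}$ to $\log\varrho,b,F_0$, such that $\varrho_n$ satisfies (B1)--(B3) uniformly in $n$, $\|b_n\|_{\cB^{\theta_1}}\le C\|b\|_{\cB^{\theta_1}}$, and $\|F_{0,n}\|_{\cB^{\theta_2}}\le C\|F_0\|_{\cB^{\theta_2}}$.
\end{lem}

Suppose that $|\av{\log\varrho}_{B_1}|\le C$. By (B1), (B2), the John-Nirenberg inequality, the bound $|d_he^f|\le(e^f+e^{f(\cdot+h)})|d_hf|$ and interpolation,
\begin{equation}\label{bg}
\|\varrho^{\pm1}\|_{L^q(B_{100})}\le C_q,\qquad\|d_h\varrho^{\pm1}\|_{L^q(B_{99})}\le C_q\,\omega(|h|)^{\frac1{3q}}\qquad(q<\infty,\ |h|\le1).
\end{equation}
Put $[\varphi]_q=\|\varphi\|_{L^q}+\sup_{0<|h|\le1}\|d_h\varphi\|_{L^q}/\omega(|h|)$.

\begin{lem}\label{elliptic}
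After replacing $\omega$ by a small positive power of itself, there is $q_2\in(2,3)$ with the following property. Let $\av{\log\varrho}_{B_1}=0$, $\varphi\in C_c^\infty(B_1;\R^3)$ and $\|\nabla\varphi\|_{L^\infty}\le1$. Then, for all $k\ge1$,
\[
\varphi=\varrho(\sigma_1+\dots+\sigma_k)+\nabla p_k+e_k,
\]
where $\sigma_k$, $e_k$ and $p_k\in H^1$ are supported in $\overline{B_{2^k}}$, $\dive\sigma_k=0$, and, for every $\epsilon>0$,
\[
[\sigma_k(2^k\cdot)]_{q_2}+[e_k(2^k\cdot)]_{q_2}\le C_\epsilon2^{-(3-\epsilon)k}.
\]
\end{lem}

If only $|\av{\log\varrho}_{B_1}|\le C$, the same holds with a different $C_\epsilon$.

Fix $q_1\in(2,q_2)$ and $q_*\ge100$ with $2/q_*\le\min\{1/q_1-1/q_2,\ 1/2-1/q_1\}$. In Case II we may assume that the exponent of $\omega$ is at most $\theta_1$. We replace $\omega$ once more, by $\omega^{1/(3q_*)}$, and keep it fixed from now on. In particular $\omega(\lambda)\ge c\lambda^{1/3}$ on $(0,1]$. In Case II we write $\omega(\lambda)=\lambda^\gamma$ and set $\beta=\gamma/300$. In both cases $\kappa\le\beta\le1/300$, and
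\begin{equation}\label{gain}
\omega_t:=\omega(t^{1/10})\qquad\text{satisfies}\qquad\lim_{t\to0}\omega_t\,t^{\kappa-\beta}=0 .
\end{equation}

\subsection{Normalized balls}
By (B1), for small $\delta$ we can write $\log\rho_0$ as a bounded function plus a function $\tilde b$ whose $\BMO$ norm is so small that
\[
|\av{\tilde b}_{B'}-\av{\tilde b}_B|\le\beta\log(2R/R')\qquad\text{whenever }B'\subset B,
\]
and $\av{\rho_0}_B\sim\exp\av{\tilde b}_B$. \emph{In the proofs we use $\mu_B=\exp\av{\tilde b}_B$.} We check below that this changes $\ell$ and the norms only by bounded factors.

To \emph{normalize} $B=B(x_0,R)$ means to apply \eqref{scaling} with $\mu=\mu_B$. Then $B$ becomes $B_1$, and $\mu_{B_1}=\tau(B_1)=1$. Fields measured in $\cX$ transform like $u$, and functions measured in $\cY$ like $\sqrt\rho u$. We also move a constant factor from $e^b$ to $\varrho$ so that $\av b_{B_1}=0$. Then $|\av{\log\varrho}_{B_1}|\le C$.

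After normalization, comparison with the ball $B_{1+|x|+R}$ gives
\begin{equation}\label{mu}
\mu_{B(x,R)}^{\pm1}\le\bigl(4(1+|x|+R)^2/R\bigr)^\beta .
\end{equation}
Since $\beta\le1/300$, it follows that for $t\le1$
\begin{equation}\label{ell}
\tfrac12t^{3/5}\le\ell(t,x)\le2t^{2/5}\quad(|x|\le100),\qquad\ell(t,x)\le2+\tfrac{|x|}{100}\quad(x\in\R^3).
\end{equation}
It also follows that $\tau(2^kB)\ge2^k\tau(B)$ for all $B$ and $k\ge1$. Moreover $\av{|y|^2}_B\le8^k\av{|y|^2}_{2^kB}$ and $|z|_B\le16^k|z|_{2^kB}$. Hence \emph{replacing the range $t\le\tau(B)$ by $t\le c\tau(B)$, for any fixed $c>0$, gives equivalent norms.} These remarks also justify the change of $\mu_B$.

We call $Q=B(x,\ell(t,x))$ a \emph{viscous ball at time $t$}. It satisfies $\tau(Q)=t$. By \eqref{ell}, on $100Q$ the function $\ell(t,\cdot)$ lies within a factor $2$ of the radius of $Q$. Choose a maximal family of viscous balls $Q_j$ at time $t$ with the $\frac15Q_j$ disjoint. Then the $Q_j$ cover $\R^3$, the balls $20Q_j$ have bounded overlap, and two of them which meet have radii within a factor $2$. We call this a \emph{viscous covering}.

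Finally, after normalization, the argument for \eqref{bg} gives the following bounds in $L^{q_*}(B_{99})$, for small $\delta$ and $|h|\le1$:
\begin{gather}
\|\rho_0^{\pm1}\|\le C,\qquad\|\rho_0-\varrho\|\le C\delta,\qquad\|d_h\varrho\|\le C\omega(|h|),\label{d1}\\
\|d_h\rho_0^{\pm1}\|\le C\omega(|h|),\qquad\|d_h(\rho_0-\varrho)\|\le C\delta\omega(|h|)\qquad\text{in Case II}.\label{d2}
\end{gather}

\subsection{The transported density}
Functions on $(0,T)\times\R^3$ are extended by zero when their norms are computed.

\begin{lem}\label{flow}
Let $\dive u=0$ and $K(u)\le1/100$ on $(0,T)$. Then $u$ has a unique flow $X_t$ with $X_0=\mathrm{Id}$, consisting of measure preserving homeomorphisms. The only nonnegative weak solution of the mass equation is $\rho(t)=\rho_0\circ X_t^{-1}$. After normalizing any ball, for $t\le\min\{1,T\}$,
\begin{gather}
|X_t^{\pm1}(x)-x|\le t^{2/5}/20\ \text{ on }B_{99},\qquad\|\rho(t)^{\pm1}\|_{L^{q_*}(B_{90})}\le C,\label{r1}\\
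\|\rho(t)-\varrho\|_{L^{q_*}(B_4)}\le C(\delta+\omega_t),\label{r2}\\
\|\rho(t)^{\pm1}-\rho_0^{\pm1}\|_{L^{q_*}(B_4)}\le C\omega_t\qquad\text{in Case II}.\label{r3}
\end{gather}
\end{lem}

\begin{proof}
The flow $X(t,s,\cdot)$ between positive times is measure preserving. For $s<t$, this map and its inverse have Lipschitz constants at most $(t/s)^{1/100}$. By \eqref{ell}, a trajectory meeting $B_{99}$ travels at most $s^{2/5}/20$ during $(0,s)$. Since $s^{2/5-1/100}\to0$, the maps $X(t,s,\cdot)^{\pm1}$ converge locally uniformly as $s\to0$, and two trajectories with the same limit at time $0$ coincide. As arbitrarily large balls can be normalized, this constructs $X_t$.

A solution $\rho(t)$ of the mass equation is the image of $\rho(s)$ under $X(t,s,\cdot)$. Letting $s\to0$ identifies it, and \eqref{r1} follows from \eqref{d1}.

If $|\Phi(x)-x|\le\lambda$, comparison with the values of $f$ on $B(x,\lambda)$ gives
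\[
|f(\Phi(x))-f(x)|\le C\lambda^{-3}\int_{|h|\le2\lambda}\bigl(|d_hf|(\Phi(x))+|d_hf|(x)\bigr)dh .
\]
Take $\Phi=X_t^{-1}$, which preserves measure, and $f=\varrho$ or $f=\rho_0^{\pm1}$. Then \eqref{d1} and \eqref{d2} give \eqref{r2} and \eqref{r3}.
\end{proof}

Until the end of Section \ref{S3}, $\rho$ is as in Lemma \ref{flow}. After normalization, and for a given $t\le\min\{1,T\}$, we abbreviate
\[
N_R(z)=\|\sqrt\rho z\|_{L^2((0,t)\times B_R)},\qquad L_R(z)=\bigl\||z|_{B_R}\bigr\|_{L^2(0,t)} .
\]
By \eqref{r1}, $L_1(z)\le CN_1(z)$. Thus $\|z\|_\cL\le C\|\sqrt\rho z\|_\cY$ in Case I.

\begin{lem}\label{rough}
After normalization, for $t\le\min\{1,T\}$, any field $z$ and test fields supported in $\overline{B_1}$,
\begin{align}
\Bigl\|\sup_{[\varphi]_{q_1}\le1}\Bigl|\int z\cdot\varphi\Bigr|\Bigr\|_{L^2(0,t)}&\le Ct^\beta\|z\|_\cX,\label{t1}\\
\Bigl\|\sup_{[\sigma]_{q_2}\le1}\Bigl|\int(\rho-\varrho)z\cdot\sigma\Bigr|\Bigr\|_{L^2(0,t)}&\le C\omega_tN_1(z)+C\delta t^\beta\|z\|_\cX .\label{t2}
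\end{align}
\end{lem}

\begin{proof}
In Case I, $N_1(z)\le Ct^\beta\|z\|_\cX$, so both bounds follow from H\"older's inequality, \eqref{r1} and \eqref{r2}.

In Case II, let $n$ be the largest integer with $2^{-3n}\ge t$. Put $\varphi_0=J_1\varphi$ and $\varphi_j=(J_{2^{-j}}-J_{2^{1-j}})\varphi$ for $1\le j\le n$. The remainder $\varphi-J_{2^{-n}}\varphi$ contributes at most $Ct^{\gamma/3}N_2(z)$ to \eqref{t1}.

Let $c_j(x)$ be the supremum of $|\varphi_j|+2^{-j}|\nabla\varphi_j|$ on $B(x,2^{-j})$. For $j\ge1$ it is bounded by a constant times the average of $|d_h\varphi(x)|$ over $|h|\le3\cdot2^{-j}$. Hence $\|c_j\|_{L^2}\le C2^{-j\gamma}$ for all $j$. Using the translates of the mollifier as a continuous partition of unity, we get
\[
\Bigl|\int z\cdot\varphi_j\Bigr|\le C\int_{B_3}c_j(x)|z|_{B(x,2^{-j})}dx\le C2^{-j\gamma}\Bigl(\int_{B_3}|z|^2_{B(x,2^{-j})}dx\Bigr)^{1/2}.
\]
By \eqref{mu}, each of these balls $B$ has $\mu_B\ge c2^{-j\beta}$ and $\tau(B)\ge c2^{-3j}\ge ct$. So the last expression has $L^2(0,t)$ norm at most $C2^{-j(\gamma-4\beta)}t^\beta\|z\|_\cL$. Summing in $j$ proves \eqref{t1}.

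For \eqref{t2}, write $\rho-\varrho=(\rho-\rho_0)+(\rho_0-\varrho)$. Use \eqref{r3} for the first part. For the second use \eqref{t1}, since $[(\rho_0-\varrho)\sigma]_{q_1}\le C\delta$ by \eqref{d1} and \eqref{d2}.
\end{proof}

\section{The linear estimate}\label{S3}

\subsection{A Carleson embedding}
Define
\begin{gather*}
\cD\psi(t,x)=\sup_{0<|h|\le\ell(t,x)}|d_h\psi(t,x)|/|h|,\\
\|a\|_\cC=\sup_B\Bigl\{\Bigl(\int_0^{\tau(B)}\av{a^2}_B\,ds\Bigr)^{1/2}+\esup_{s\le\tau(B)}s^{1/2}\av{|a(s)|^{10/3}}_B^{3/10}\Bigr\}.
\end{gather*}
Under normalization $a$ transforms like $\sqrt\rho u$. We have $|\nabla\psi|\le C\cD\psi$. On a viscous ball $Q$ at time $t$, Morrey's inequality gives $\cD\psi\le C(M(\mathbf 1_{3Q}|\nabla\psi|^4))^{1/4}$. Hence
\begin{equation}\label{morrey}
\|\cD\psi(t)\|_{L^5(Q)}\le C\|\nabla\psi(t)\|_{L^5(3Q)} .
\end{equation}

\begin{lem}\label{carleson}
Let $t\le T$, and let $\psi\in H^1(0,t;L^r)\cap L^2(0,t;W^{2,r})$ satisfy $\Delta\psi=\PP G$, with $\psi$ and $G$ supported in a fixed ball. With space-time norms taken over $(0,t)\times\R^3$,
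\[
\|a\cD\psi\|_{L^2}\le C\|a\|_\cC\bigl(\|\nabla\psi(0)\|_{L^2(\R^3)}+\|\sqrt\rho\,\partial_s\psi\|_{L^2}+\|G/\sqrt\rho\|_{L^2}\bigr).
\]
\end{lem}

\begin{proof}
The operator $\cM v=(M|v|^{19/10})^{10/19}$ is bounded on $L^2$. If $s\le\tau(B)$ and $x\in B$, then \eqref{r1} and H\"older's inequality give
\begin{equation}\label{holder}
\av{|v|^r}_B^{1/r}\le C\mu_B^{\mp1/2}\cM(\rho(s)^{\pm1/2}v)(x).
\end{equation}
Let $Q$ be a viscous ball at time $s$, of radius $\lambda$, so that $\lambda^2\mu_Q=s$. Let $S$ be a smooth Fourier cutoff to $|\xi|\le2/\lambda$, equal to one for $|\xi|\le1/\lambda$. Write
\[
\psi(s)=S\psi(0)+\int_0^sS\partial_s\psi(s')\,ds'+(1-S)\psi(s)=\psi_1+\psi_2+\psi_3 .
\]
The kernel of $S$ is a rescaled Schwartz function. The kernel of $(1-S)\nabla\Delta^{-1}\PP$ is bounded by $C|x|^{-2}(1+|x|/\lambda)^{-10}$. Split space into $4Q$ and the dyadic annuli around it. Use \eqref{mu}, \eqref{holder} and, on $4Q$, the Hardy-Littlewood-Sobolev inequality from $L^r$ to $L^5$. For every $x\in Q$ we obtain
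\begin{align*}
\|\nabla\psi_1\|_{L^\infty(3Q)}&\le C\Gamma(s,x),\qquad\Gamma(s,x):=\sup_{R\ge\ell(s,x)}\av{|\nabla\psi(0)|}_{B(x,R)},\\
\|\nabla\psi_2\|_{L^\infty(3Q)}&\le Cs^{-1/2}\int_0^s\cM(\sqrt\rho\,\partial_s\psi)(s',x)\,ds',\\
\av{|\nabla\psi_3|^5}_{3Q}^{1/5}&\le Cs^{1/2}\cM(G/\sqrt\rho)(s,x).
\end{align*}
By \eqref{morrey} and H\"older's inequality,
\[
\int_Qa^2(\cD\psi)^2\le C\int_Qa^2\Gamma^2+C\|a\|_\cC^2\int_Q\Bigl[\Bigl(\frac1s\int_0^s\cM(\sqrt\rho\,\partial_s\psi)\,ds'\Bigr)^2+\cM(G/\sqrt\rho)^2\Bigr].
\]
Sum over a viscous covering and integrate in $s$. Hardy's inequality and the boundedness of $\cM$ control the last integral.

The first integral is handled by Carleson's argument. By Vitali's lemma there are disjoint balls $B_i$ with $\av{|\nabla\psi(0)|}_{B_i}>\nu$ such that every ball with this property lies in some $5B_i$. Hence $\{\Gamma>\nu\}\subset\bigcup_i(0,C\tau(5B_i))\times5B_i$. The $a^2\,dx\,ds$ measure of this set is at most $C\|a\|_\cC^2\nu^{-1}\|\nabla\psi(0)\|_{L^1}$. Thus the sublinear map defining $\Gamma$ is of weak type $(1,1)$, and it is bounded on $L^\infty$. Interpolation gives the required $L^2$ bound.
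\end{proof}

\subsection{The Stokes system with transported density}

\begin{prop}\label{linear}
Let $\delta$ be small enough. Let $z,w,g$ be locally bounded fields on $(0,T)\times\R^3$ with $\dive z=\dive w=0$ and $\|z\|_\cX<\infty$. Put $Z=z+g$, and let $a,y\ge0$. Assume that
\begin{equation}\label{h1}
\Bigl|\iint\rho Z\cdot\partial_t\psi+(z+w)\cdot\Delta\psi\Bigr|\le\iint ay\,\cD\psi
\end{equation}
for all divergence-free $\psi\in C_c^\infty((0,T)\times\R^3)$. Assume also that, for every ball $B$,
\begin{equation}\label{h2}
\eliminf_{s\to0}\ \sup_\psi\Bigl|\int\rho Z(s)\cdot\psi+F:\nabla\psi\Bigr|=0,
\end{equation}
the supremum being over divergence-free $\psi\in H_0^1(B)$ with $\|\nabla\psi\|_{L^2}\le1$. Then
\[
\|z\|_\cX\le CH,\qquad H:=\|F\|_{\cB^{\theta_2}}+\|g\|_\cX+\|\sqrt\rho w\|_\cY+\|a\|_\cC\|y\|_\cY,
\]
with $C$ independent of $T$.
\end{prop}

\begin{proof}
Normalize an arbitrary ball, and let $t\le1$, $t<T$.

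\emph{Step 1: the local estimate.} We claim that, for $0<\eta<1$,
\begin{equation}\label{local}
\begin{split}
N_1(z)\le{}&C(\omega(\eta)+\omega_t+\delta)N_4(z)+C\eta^{-3}L_4(z)+CN_2(g)+CN_2(w)\\
&+C\|a\|_\cC\|y\|_{L^2((0,t)\times B_5)}+C\|F-J_{t^{1/4}}F\|_{L^2(B_2)}+Ct^{1/4}\|F\|_{\cB^0}.
\end{split}
\end{equation}
Assume $N_1(z)>0$ and let $v=z\mathbf 1_{B_1}/N_1(z)$. On $(0,t)\times B_4$ solve
\[
\rho\partial_s\phi+\Delta\phi+\nabla\pi=\rho v,\qquad\dive\phi=0,\qquad\phi|_{\partial B_4}=0,\qquad\phi(t)=0 .
\]
Galerkin's method applies, since the mass matrices are bounded and uniformly positive in time by \eqref{r1}. Testing with $\partial_s\phi$ gives
\[
\|\sqrt\rho\,\partial_s\phi\|_{L^2L^2}+\|\nabla\phi\|_{L^\infty L^2}\le C.
\]
By \eqref{r1}, both $\partial_s\phi$ and $\rho(v-\partial_s\phi)$ are bounded in $L^2L^r$. Taking $\pi$ with mean zero, the stationary Stokes estimate in a ball \cite[Ch.~IV]{Galdi} gives $\|\phi\|_{L^2W^{2,r}}+\|\pi\|_{L^2W^{1,r}}\le C$.

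Take $\chi\in C_c^\infty(B_2)$ equal to one on $B_1$, and let $\Bog$ be the Bogovskii operator of $B_2$. The field $\psi=\chi\phi-\Bog(\phi\cdot\nabla\chi)$ is divergence-free, and
\begin{gather}
\rho\partial_s\psi+\Delta\psi+\nabla(\chi\pi)=\rho v+E_1+\rho E_2,\label{dual}\\
E_1=2\nabla\chi\cdot\nabla\phi+\phi\Delta\chi+\pi\nabla\chi-\Delta\Bog(\phi\cdot\nabla\chi),\qquad E_2=-\Bog(\partial_s\phi\cdot\nabla\chi).\nonumber
\end{gather}
Both $E_1$ and $E_2$ are bounded in $L^2(0,t;W_0^{1,r}(B_2))$. Put $G=\Delta\psi+\nabla(\chi\pi)=\chi\rho(v-\partial_s\phi)+E_1$. Then
\[
\|\sqrt\rho\,\partial_s\psi\|_{L^2L^2}+\|G/\sqrt\rho\|_{L^2L^2}+\|\nabla\psi\|_{L^\infty L^2}\le C,\qquad\|\psi\|_{L^\infty L^1}\le Ct^{1/2}.
\]

Extend $\psi$ by zero for $s>t$. Away from $s=0$, the fields $z,w,g$ are locally bounded and $ay\in L^2L^{5/4}_{loc}$. So, by mollification and \eqref{morrey}, \eqref{h1} applies to $\psi$ times a time cutoff vanishing near zero. For almost every $s_0$ this yields
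\[
\Bigl|\int\rho Z\cdot\psi(s_0)+\int_{s_0}^t\!\int\rho Z\cdot\partial_s\psi+(z+w)\cdot G\Bigr|\le\int_0^t\!\int ay\,\cD\psi .
\]
By \eqref{ell}, $\cD\psi$ vanishes outside $B_5$, and Lemma \ref{carleson} bounds the right side. The terms containing $g$ and $w$ are at most $CN_2(g)+CN_2(w)$. Let $s_0\to0$ along a sequence given by \eqref{h2}. Up to $o(1)$, the first term is bounded by
\[
\Bigl|\int F:\nabla\psi(s_0)\Bigr|\le C\|F-J_\lambda F\|_{L^2(B_2)}+Ct^{1/2}\lambda^{-1}\|F\|_{\cB^0},\qquad\lambda=t^{1/4}.
\]
By \eqref{dual}, the remaining terms converge to
\[
N_1(z)+\iint z\cdot E+\iint(\rho-\varrho)z\cdot E_2,\qquad E=E_1+\varrho E_2 .
\]
The last integral is at most $C(\delta+\omega_t)N_2(z)$ in absolute value, by \eqref{r2}. Since $\|d_hf\|_{L^3}\le C|h|^{1/3}\|f\|_{W^{1,r}}$, \eqref{d1} shows that $[E]_{q_1}$ is bounded in $L^2(0,t)$. Writing $E=(E-J_\eta E)+J_\eta E$, we find
\[
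\Bigl|\iint z\cdot E\Bigr|\le C\omega(\eta)N_4(z)+C\eta^{-3}L_4(z).
\]
This proves \eqref{local}.

\emph{Step 2: smooth averages.} Let $\sigma$ be divergence-free and supported in $\overline{B_1}$, with $[\sigma]_{q_2}\le1$. Let $\lambda=t^{1/10}$, so that $\|J_\lambda\sigma\|_{C^2}\le C\lambda^{-4}$. By \eqref{h1} and \eqref{h2}, for $s<t$ outside a null set independent of $\sigma$,
\begin{align*}
\Bigl|\int\rho Z(s)\cdot J_\lambda\sigma\Bigr|&\le\Bigl|\int F:\nabla J_\lambda\sigma\Bigr|+\int_0^t\!\int|z+w||\Delta J_\lambda\sigma|+ay\,\cD J_\lambda\sigma\\
&\le C\lambda^{-4}(N_2(z)+H).
\end{align*}
Also $|\int\rho Z\cdot(\sigma-J_\lambda\sigma)|\le C\omega_t\|\sqrt\rho Z\|_{L^2(B_2)}$. Now write $\varrho z=\rho Z-(\rho-\varrho)Z-\varrho g$. Use Lemma \ref{rough}, the bound $[\varrho\sigma]_{q_1}\le C$, the identity $t^{1/2}\lambda^{-4}=t^{1/10}$ and \eqref{gain}. We obtain
\begin{equation}\label{sol}
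\Bigl\|\sup_\sigma\Bigl|\int\varrho z\cdot\sigma\Bigr|\Bigr\|_{L^2(0,t)}\le C\omega_tN_2(z)+Ct^\beta(\delta\|z\|_\cX+H).
\end{equation}

For $t_0\in(0,1)$, let $\mathsf N$ and $\mathsf L$ be the norms $\|\sqrt\rho z\|_\cY$ and $\|z\|_\cL$ with the range restricted to $t\le t_0\tau(B)$. Put $o(t_0)=\sup_{t\le t_0}\omega_tt^{\kappa-\beta}$. For $t\le t_0$, the right side of \eqref{sol} is at most $Ct^\beta W$, where $W=o(t_0)\mathsf N+\delta\|z\|_\cX+H$.

Take $\varphi$ as in Lemma \ref{elliptic}. Since $\dive z=0$,
\[
\int z\cdot\varphi=\sum_{k=1}^n\int\varrho z\cdot\sigma_k+\int z\cdot e_n .
\]
Apply \eqref{sol} after normalizing $B=B_{2^k}$, which is allowed since $\tau(B)\ge1$. Take $\epsilon=\beta/2$ in Lemma \ref{elliptic}. The supremum over $\varphi$ of the $k$th term has $L^2(0,t)$ norm at most
\[
C2^{k\beta/2}\mu_B^{1/2}e^{-\av b_B}(t/\tau(B))^\beta W\le C2^{-k\beta/3}t^\beta W .
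\]
Here we used \eqref{mu} and $|\av b_B|\le C\delta k$, with $\delta$ small. In the same way, \eqref{t1} shows that the term containing $e_n$ tends to zero. Hence
\begin{equation}\label{Lest}
\mathsf L\le C\bigl(o(t_0)\mathsf N+\delta\|z\|_\cX+H\bigr).
\end{equation}

\emph{Step 3: conclusion.} Since $\kappa\le\min\{\beta,\theta_2/4\}$, \eqref{local} gives
\[
\mathsf N\le C(\omega(\eta)+\omega_{t_0}+\delta)\mathsf N+C\eta^{-3}\mathsf L+CH .
\]
Moreover $\|z\|_\cX\le C(t_0)(\mathsf N+\mathsf L)$, and all these quantities are finite. Insert \eqref{Lest}. Choose first $\eta$ small, then $t_0$ small using \eqref{gain}, and finally $\delta$ small. All terms containing $z$ on the right are then absorbed.
\end{proof}

\section{Global well-posedness and self-similar solutions}\label{S4}

\subsection{A priori estimates}
In this subsection $\varrho,b,F_0$ are smooth and constant outside a ball, and $\varrho$ satisfies (B1)--(B3). Define $u_0\in H^\infty$ by the elliptic problem $\rho_0u_0=m_0-\nabla p$, $\dive u_0=0$.

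By the classical theory (see \cite{D04,Kim}), \eqref{INS} has a maximal solution such that $\rho-\rho_0(\infty)$, $u$ and $\nabla P$ are smooth on $[0,T^*)$ with values in $H^\infty$. If $T^*<\infty$, then $\|u(t)\|_{W^{1,\infty}}$ is unbounded. For $T<T^*$, with norms taken on $(0,T)$, set
\[
K=K(u),\qquad A=\|U\|_\cY,\qquad U=\sqrt\rho\,(|u|+t|\dot u|+t^2|\ddot u|).
\]
Applying $D_t$ to $\rho\dot u=\Delta u-\nabla P$ gives
\begin{gather}
\rho\ddot u=\Delta\dot u-\nabla\dot P+f,\qquad\dive\dot u=\partial_iu_j\partial_ju_i,\label{udot}\\
f_i=-\partial_k(\partial_ku_j\partial_ju_i)-\partial_j(\partial_ku_j\partial_ku_i)+\partial_i(u_j\partial_jP)-\partial_j(u_j\partial_iP).\nonumber
\end{gather}
Thus
\begin{equation}\label{f}
|f|\le C|\nabla u|(|\nabla^2u|+|\nabla P|),\qquad f=\dive\mathcal F,\quad|\mathcal F|\le C(|\nabla u|^2+|u||\nabla P|).
\end{equation}

\begin{lem}\label{reg}
Let $K\le1/100$. Normalize a viscous ball at a time not exceeding $T$, and let $e=\|U\|_{L^2((1/4,1)\times B_2)}$. Then, on $(1/2,1)\times B_1$,
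\[
\|u\|_{L^\infty W^{2,10/3}}+\|(\nabla P,\dot u,\sqrt\rho\dot u)\|_{L^\infty L^{10/3}}+\|\nabla\dot u\|_{L^2L^5}\le Ce .
\]
\end{lem}

\begin{proof}
We have $|u|+|\nabla u|\le1$ on $(1/4,1)\times B_2$. Each step below shrinks this cylinder slightly and keeps its final time. We use the interior Stokes estimate \cite[Ch.~IV]{Galdi}: for $B'\Subset B$ and $1<q<\infty$,
\[
\|v\|_{W^{2,q}(B')}+\|\nabla\Pi\|_{L^q(B')}\le C\bigl(\|\Delta v-\nabla\Pi\|_{L^q(B)}+\|\dive v\|_{W^{1,q}(B)}+\|v\|_{L^1(B)}\bigr).
\]
For a space-time cutoff $\chi$, the mass equation gives
\begin{equation}\label{tr}
\tfrac d{dt}\|\sqrt\rho\,\chi v\|_{L^2}\le\|\sqrt\rho\,D_t(\chi v)\|_{L^2}.
\end{equation}
Taking $v=u$ and $v=\dot u$, we get $\|\sqrt\rho(u,\dot u)\|_{L^\infty L^2}\le Ce$. By \eqref{r1} and the Stokes estimate, $\|u\|_{L^\infty W^{2,r}}+\|\nabla P\|_{L^\infty L^r}\le Ce$. The Stokes estimate for \eqref{udot} then gives $\|\dot u\|_{L^2W^{2,r}}\le Ce$. Hence $\|\dot u\|_{L^2L^\infty}+\|\nabla\dot u\|_{L^2L^5}\le Ce$.

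Now take $v=|\dot u|^2$ in \eqref{tr}. The time integral of the right side is at most $Ce\|\dot u\|_{L^2L^\infty}$, so $\|\rho^{1/4}\dot u\|_{L^\infty L^4}\le Ce$. By \eqref{r1}, $\|(1+\rho)\dot u\|_{L^\infty L^{10/3}}\le Ce$. A last application of the Stokes estimate completes the proof.
\end{proof}

\begin{prop}\label{apriori}
If $\delta$ and $\ve=\|F_0\|_{\cB^{\theta_2}}$ are small enough, then $T^*=\infty$ and
\[
K+A+\|u\|_\cX+\bigl\|\sqrt\rho\,(|u|+t|\dot u|)\bigr\|_\cC\le C\ve .
\]
\end{prop}

\begin{proof}
Suppose first that $K\le1/100$ on $(0,T)$. Put $V=u+tu_t$ and
\begin{gather*}
a=t^{1/2}\bigl(|\nabla u|+\ell|\nabla^2u|+\ell|\nabla P|\bigr)+\sqrt\rho\,(|u|+t|\dot u|),\qquad y=t^{1/2}\bigl(|\nabla V|+|V|/\ell\bigr),\\
g_1=tu\cdot\nabla u,\qquad g_2=t^2(2u_t\cdot\nabla u+u\cdot\nabla\dot u),\qquad g_3=t^2f/\rho .
\end{gather*}
In Lemma \ref{reg} we have $e\le CA$. On the cylinder $(1/2,1)\times B_1$, that lemma, \eqref{r1} and \eqref{f} give
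\[
\|u\|_{L^\infty W^{1,\infty}}+\|a\|_{L^\infty L^{10/3}}+\|y\|_{L^2L^2}\le Ce,\qquad\|\sqrt\rho g_i\|_{L^2L^2}\le CKe .
\]
To bound an integral over $(0,t)\times B$ with $t\le\min\{T,\tau(B)\}$, sum these estimates over viscous coverings at the times $2^{-j}t$. The enlarged cylinders which occur have bounded overlap and lie in $(0,t)\times7B$. Summing at a single time controls the second part of the $\cC$ norm. Therefore
\begin{equation}\label{quad}
K+\|a\|_\cC+\|y\|_\cY\le CA,\qquad\|\sqrt\rho g_i\|_\cY\le CA^2 .
\end{equation}

We next show that $\|g_i\|_\cL\le CA^2$. This needs proof only in Case II. Normalize a ball, and let $\varphi$ be a test field in the definition of $|\cdot|_{B_1}$. Since $u$ and $u_t$ are divergence-free, integration by parts and $s|u|\le2Ks^{2/5}$ give
\[
|g_1(s)|_{B_1}+|g_2(s)|_{B_1}\le CKs^{2/5}\int_{B_1}(|u|+s|u_t|+s|\dot u|).
\]
Hence $L_1(g_1)+L_1(g_2)\le Ct^{2/5}A^2$.

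For $g_3$, put $\zeta=J_{t^{1/10}}(\rho_0^{-1})$. By \eqref{d2} and \eqref{r3}, $\|\rho(s)^{-1}-\zeta\|_{L^{q_*}(B_1)}\le C\omega_t$ for $s\le t$. Also $\|\nabla(\zeta\varphi)\|_{L^\infty}\le Ct^{-1/5}$. By \eqref{f}, $s^2|\mathcal F|\le C(K^2+Ks^{1/2}a)$, whose $L^1(B_1)$ norm is at most $CA^2$. From
\[
\int g_3\cdot\varphi=\int(\rho^{-1}-\zeta)\rho g_3\cdot\varphi-\int s^2\mathcal F:\nabla(\zeta\varphi)
\]
we get $L_1(g_3)\le C(\omega_t+t^{3/10})A^2\le Ct^\beta A^2$. So $\|g_i\|_\cX\le CA^2$ for $i=1,2,3$.

The fields
\[
z_1=tu_t=t\dot u-g_1,\qquad z_2=t^2(\partial_t\dot u-2u_t\cdot\nabla u)=t^2\ddot u-g_2
\]
are divergence-free, by the second identity in \eqref{udot}. Differentiate $t\rho\dot u=t(\Delta u-\nabla P)$ and $t^2(\rho\ddot u-f)=t^2(\Delta\dot u-\nabla\dot P)$ in time. Modulo gradients we have
\begin{align*}
\partial_t(\rho u)-\Delta u&=-\dive(\rho u\otimes u),\\
\partial_t\bigl(\rho(z_1+g_1)\bigr)-\Delta(z_1+u)&=0,\\
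\partial_t\bigl(\rho(z_2+g_2-g_3)\bigr)-\Delta(z_2+2z_1)&=2\Delta(tV\cdot\nabla u).
\end{align*}
Here $\rho|u|^2\le a\sqrt\rho|u|$ and $|\nabla(tV\cdot\nabla u)|\le Cay$. Condition \eqref{h2} holds with $F=F_0$ in the first equation, and with $F=0$ in the other two. The $\cX$ norms are finite because the fields are bounded in $L^2\cap L^\infty$. Proposition \ref{linear} gives successively
\[
\|u\|_\cX\le C(\ve+A^2),\qquad\|z_1\|_\cX\le C(\|u\|_\cX+A^2),\qquad\|z_2\|_\cX\le C(\|z_1\|_\cX+A^2).
\]
Thus $K\le1/100$ implies $A\le C(\ve+A^2)$ and $K\le CA$.

As functions of $T$, both $A$ and $K$ tend to zero as $T\to0$. The function $A$ is continuous, because $U$ is locally bounded in time with values in $L^2\cap L^\infty$. The function $K$ has no upward jump, because $u$ is continuous in $W^{1,\infty}$ and $\ell$ is nondecreasing in time and comparable to $\sqrt t$ for the present data. For small $\ve$, a continuity argument gives $K+A\le C\ve$ on $[0,T^*)$. Then $\|u\|_{W^{1,\infty}}$ stays bounded on finite intervals, so $T^*=\infty$. The other bounds follow from those above.
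\end{proof}

\subsection{Existence part of Theorem \ref{main}}
Let $(\rho_n,u_n)$ be the global smooth solutions with the data of Lemma \ref{approx}. They satisfy Proposition \ref{apriori} and Lemma \ref{reg} uniformly in $n$. By \eqref{d1}, $\rho_{0,n}\to\rho_0$ in $L^{50}_{loc}$. For each fixed ball, $\tau_n(B)$ is therefore comparable to $\tau(B)$ for large $n$, with constants independent of $B$. The same holds for $\ell_n(t,x)$ and $\ell(t,x)$.

Along a subsequence, $u_n\to u$ locally uniformly on $\R^+\times\R^3$, and $\partial_tu_n$, $\nabla^2u_n$, $\nabla P_n$ converge weakly on compact subsets. In particular $K(u)\le C\|F_0\|_{\cB^{\theta_2}}$. The flows between positive times converge. By the uniform displacement bound \eqref{r1}, $X_{n,t}^{-1}\to X_t^{-1}$ locally uniformly. These maps preserve measure, so $\rho_n\to\rho=\rho_0\circ X_t^{-1}$ in $L^{50}_{loc}$. By lower semicontinuity, $u$ has the bounds and the regularity stated in the theorem, and
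\begin{equation}\label{acc}
\|\sqrt\rho\,t|\dot u|\|_\cC\le C\|F_0\|_{\cB^{\theta_2}} .
\end{equation}

To pass to the limit in \eqref{weak}, we must exclude concentration of $\rho_n|u_n|^2$ at $t=0$. Let
\[
\Lambda=\sup_B\ \lim_{t\to0}\ \limsup_{n\to\infty}\Bigl(\int_0^t\av{\rho_n|u_n|^2}_B\Bigr)^{1/2}<\infty .
\]
On a fixed ball apply \eqref{local} with $z=u_n$, $g=w=0$, $a=\sqrt{\rho_n}|u_n|$ and $y=Ca$. We have $L_4(u_n)\le Ct^\beta$. Since $F_{0,n}\to F_0$ in $L^2_{loc}$, the last two terms of \eqref{local} tend to zero with $t$, uniformly in $n$. Thus $\Lambda\le C(\omega(\eta)+\ve_0)\Lambda$ for every $\eta$, and so $\Lambda=0$.

With \eqref{r1}, this shows that $\rho_n|u_n|^2$, $\rho_n|u_n|$ and $|u_n|$ have uniformly small integrals over $(0,t)\times B$ for small $t$. Hence $(\rho,u)$ is a weak solution with the prescribed data.

\subsection{Uniqueness part of Theorem \ref{main}}
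Let $(\bar\rho,\bar u)$ be a solution constructed above, with data $(\rho_0,\bar F_0)$. Let $(\rho,u)$ be any weak solution with data $(\rho_0,F_0)$ and $K(u)+\|u\|_\cX\le c_1\le1/100$. We prove that
\[
\|z\|_\cX\le C\|F\|_{\cB^{\theta_2}},\qquad z=u-\bar u,\quad F=F_0-\bar F_0,
\]
which gives both uniqueness and Lipschitz dependence. The constant $c_1$ is chosen below, and then $\ve_0$ is taken small relative to $c_1$.

\emph{Step 1: comparison along the flows.} Let $X,\bar X$ be the flows given by Lemma \ref{flow}. Put
\[
\xi=X-\bar X,\qquad Z=(\partial_t\xi)\circ X^{-1}=z+g,\qquad g=\bar u-\bar u\circ\bar X\circ X^{-1}.
\]
By \eqref{r1} and a change of variables, $\|\sqrt\rho Z\|_\cY\le C\|\sqrt\rho u\|_\cY+C\|\sqrt{\bar\rho}\bar u\|_\cY<\infty$. Hardy's inequality in time gives
\begin{equation}\label{hardy}
\|\sqrt{\rho_0}\,\xi/t\|_\cY\le C\|\sqrt\rho Z\|_\cY .
\end{equation}
Since $|g\circ X|\le c_1|\xi|/t$, we get $\|\sqrt\rho g\|_\cY\le Cc_1\|\sqrt\rho Z\|_\cY$.

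Normalize a ball and let $\varphi$ be a test field for $|\cdot|_{B_1}$. Both flows preserve measure, so
\[
\Bigl|\int g(s)\cdot\varphi\Bigr|=\Bigl|\int\bar u(\bar X)\cdot\bigl(\varphi(\bar X)-\varphi(X)\bigr)\Bigr|\le Cc_1s^{2/5}\|\sqrt{\rho_0}\,\xi(s)/s\|_{L^2(B_2)} .
\]
Hence $\|g\|_\cL\le Cc_1\|\sqrt\rho Z\|_\cY$ as well. For small $c_1$ we conclude that
\begin{equation}\label{gz}
\|z\|_\cX<\infty,\qquad\|\sqrt\rho Z\|_\cY\le2\|z\|_\cX,\qquad\|g\|_\cX\le Cc_1\|z\|_\cX .
\end{equation}

\emph{Step 2: the equation.} The first term of \eqref{weak} equals $\iint\rho_0\,\partial_tX\cdot\partial_t(\psi\circ X)$. Subtract the two weak formulations, for $\psi$ vanishing near $t=0$, and integrate by parts in time, using $\partial_t^2\bar X=\dot{\bar u}\circ\bar X$. This gives
\[
\iint\rho Z\cdot(\partial_t\psi+u\cdot\nabla\psi)+z\cdot\Delta\psi=\iint\rho_0\,\dot{\bar u}(\bar X)\cdot\bigl(\psi(X)-\psi(\bar X)\bigr).
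\]
Applying \eqref{r1} to the viscous ball centered at $\bar X_t(x)$ shows that $|\xi|\le\ell(t,\bar X)$. So $|\psi(X)-\psi(\bar X)|\le|\xi|\,\cD\psi(\bar X)$. Thus \eqref{h1} holds with $w=0$ and
\[
a=\sqrt\rho|u|+\sqrt{\bar\rho}\,t|\dot{\bar u}|,\qquad y=C\sqrt\rho|Z|+\bigl(\sqrt{\rho_0}|\xi|/t\bigr)\circ\bar X^{-1}.
\]
The bound $|u|\le c_1\ell/t$, together with \eqref{r1} on a viscous covering, controls the second part of $\|\sqrt\rho|u|\|_\cC$. With \eqref{acc}, \eqref{hardy} and \eqref{gz}, we get
\begin{equation}\label{ay}
\|a\|_\cC\le Cc_1,\qquad\|y\|_\cY\le C\|z\|_\cX .
\end{equation}

\emph{Step 3: the initial condition.} For divergence-free $\psi'\in C_c^\infty(\R^3)$,
\[
\int\rho Z(s)\cdot\psi'=\int(\rho u-\bar\rho\bar u)(s)\cdot\psi'-\int\rho_0\bar u(\bar X)\cdot\bigl(\psi'(X)-\psi'(\bar X)\bigr).
\]
As $s\to0$, the first integral on the right tends to $-\int F:\nabla\psi'$. The second tends to zero, since locally $\|\sqrt{\bar\rho}\bar u(s)\|_{L^2}=O(s^{-1/2})$ and $\|\sqrt{\rho_0}\xi(s)\|_{L^2}=o(s^{1/2})$. By \eqref{h1},
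\begin{equation}\label{smoothtest}
\Bigl|\int\rho Z(s)\cdot\psi'+F:\nabla\psi'\Bigr|\le\int_0^s\!\int|z||\Delta\psi'|+ay\,\cD\psi' .
\end{equation}

Normalize the ball in \eqref{h2}, and let $\psi\in H_0^1(B_1)$ be divergence-free with $\|\nabla\psi\|_{L^2}\le1$. The field $\curl(-\Delta)^{-1}\psi$ is a gradient outside $B_1$. Subtracting a gradient, we obtain $\Psi\in H_0^2(B_2)$ with $\curl\Psi=\psi$ and $\|\Psi\|_{H^2}\le C$.

For small $s$, take a viscous covering $(Q_j)$ at time $s$, with radii $\lambda_j$, and a smooth partition of unity $(\chi_j)$ adapted to $(2Q_j)$. Let $\Psi_j$ be the affine field for which $\Psi-\Psi_j$ and its gradient have mean zero on $2Q_j$. Set
\[
\psi'=\curl\sum_j\chi_j\Psi_j,\qquad k_j=\av{|\nabla^2\Psi|^2}_{20Q_j}^{1/2}.
\]
The Sobolev-Poincar\'e inequality and bounded overlap give
\[
\av{|\psi-\psi'|^4}_{Q_j}^{1/4}\le C\lambda_jk_j,\qquad\sup_{3Q_j}\bigl(|\nabla\psi'|+\lambda_j|\nabla^2\psi'|\bigr)\le Ck_j,\qquad\sum_j|Q_j|k_j^2\le C .
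\]
For small $s$, the balls $Q_j$ with $k_j\ne0$ lie in $B_3$. Using \eqref{r1} on $Q_j$ and $\lambda_j^2\mu_{Q_j}=s$, we find
\begin{align*}
\int_{Q_j}\rho|Z(s)||\psi-\psi'|&\le Ck_j|Q_j|^{1/2}s^{1/2}\|\sqrt\rho Z(s)\|_{L^2(Q_j)},\\
\int_0^s\!\int_{Q_j}|z||\Delta\psi'|+ay\,\cD\psi'&\le Ck_j|Q_j|^{1/2}\bigl\|\sqrt\rho|z|+y\bigr\|_{L^2((0,s)\times Q_j)} .
\end{align*}
Moreover $\nabla(\psi-\psi')$ is bounded in $L^2$, and $\|\psi-\psi'\|_{L^2}\le Cs^{2/5}$. Approximating $F$ in $L^2(B_3)$ by smooth fields, we see that $\int F:\nabla(\psi-\psi')\to0$ uniformly in $\psi$. By \eqref{smoothtest} and the Cauchy-Schwarz inequality in $j$, the supremum in \eqref{h2} is at most
\[
Cs^{1/2}\|\sqrt\rho Z(s)\|_{L^2(B_3)}+o(1).
\]
The first term belongs to $L^2((0,1),ds/s)$, so \eqref{h2} follows.

Proposition \ref{linear}, \eqref{gz} and \eqref{ay} now give $\|z\|_\cX\le C\|F\|_{\cB^{\theta_2}}+Cc_1\|z\|_\cX$. Choosing $c_1$ small completes the proof of Theorem \ref{main}.\qed

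\subsection{Proof of Theorem \ref{self}}
The transformation \eqref{scaling} with $x_0=0$ and $\mu=R^\alpha$ preserves $\rho_0$, $m_0$ and $K(u)+\|u\|_\cX$. By uniqueness,
\[
\rho(t,x)=R^{-\alpha}\rho(R^{2+\alpha}t,Rx),\qquad u(t,x)=R^{1+\alpha}u(R^{2+\alpha}t,Rx).
\]
Since $|\alpha|\le C\|\log\rho_0\|_\BMO$ is small, we may take $R=t^{-1/(2+\alpha)}$.\qed

\appendix
\section{Approximation and elliptic estimates}\label{SA}
Here $\chi\in C_c^\infty(B_1)$ equals one near $\overline{B_{1/2}}$.

\begin{proof}[Proof of Lemma \ref{approx}]
Write $O=O_{b_0}$. For $\lambda<1$, the $\BMO$ norms of $b_0-J_\lambda b_0$ and $J_{1/\lambda}b_0$ are at most $C\sup_{R\le2\lambda}O(R)$ and $C\sup_{R\ge1/\lambda}O(R)$, respectively. The function $(J_\lambda-J_{1/\lambda})b_0$ is bounded by $C\log(2/\lambda)\|b_0\|_\BMO$. This gives (B1).

Since $\mathbf 1_\Omega\in\cB^{1/2}$, (B2) is immediate in Case II. In Case I use
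\[
\av{|d_hb_0|}_B\le C\min\{O(2|h|),O(2R)\}.
\]
The right side tends to zero with $|h|/R$, because $|h|/R\le\lambda$ forces $|h|\le\sqrt\lambda$ or $R\ge1/\sqrt\lambda$.

For (B3), note that $b_0$ is close in mean to a constant on small and on large balls. The function $\mathbf 1_\Omega$ is close in mean to zero on large balls, and to the indicator of a half-space on small balls.

The functions $J_{1/n}\mathbf 1_\Omega$ have the corresponding properties uniformly in $n$. Indeed, if $R\le\eta/n$, they are within $C\eta$ of a constant on $B$. Otherwise $R+1/n\le R(1+1/\eta)$. For small $R$, the set $\Omega$ is then close to a half-space on the concentric ball of radius $R+1/n$, and we compare with the mollified indicator of that half-space.

For $f=b_0$, $b$ or $F_0$, set
\[
f_n=k_n+\chi(\cdot/n)(J_{1/n}f-k_n),\qquad k_n=\av{J_{1/n}f}_{B_n}.
\]
Mollification increases neither the $\cB^\theta$ seminorm nor $O_f$. On a ball of radius $R\le n$ meeting $B_{2n}$,
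\[
\av{|J_{1/n}f-k_n|^2}_B^{1/2}\le C\log(2n/R)\|f\|_\BMO,\qquad|d_h\chi(\cdot/n)|\le C|h|/n .
\]
For larger balls use $\|d_hf_n\|_{L^2}\le Cn^{3/2}(|h|/n)^\theta\|f\|_{\cB^\theta}$. Together these give $\|f_n\|_{\cB^\theta}\le C\|f\|_{\cB^\theta}$. The same computation in mean gives
\[
O_{f_n}(R)\le
\begin{cases}
CO_f(R)+C\frac Rn\log\frac{2n}R\,\sup_{R'\ge R}O_f(R'),&R\le n,\\
C(n/R)^3O_f(n),&R\ge n .
\end{cases}
\]
For $f=b_0$ this tends to zero as $R\to0$ and as $R\to\infty$, uniformly in $n$. So $\log\varrho_n=(b_0)_n+c_\Omega J_{1/n}\mathbf 1_\Omega$ has the required properties.
\end{proof}

\begin{proof}[Proof of Lemma \ref{elliptic}]
By \eqref{bg} and scaling, $\varrho^{-1}$ is an $A_2$ weight. So compactly supported functions of finite weighted energy are admissible test functions below. By (B1), $\av\varrho_{B_R}^{\pm1}\le C_\epsilon R^\epsilon$ for $R\ge1$ and all $\epsilon>0$.

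\emph{Step 1: local regularity.} Suppose that $\sigma=\varrho^{-1}(\varphi-\nabla p)$ is divergence-free in $B_4$. Put $G=\varrho^{-1/2}|\nabla p|$, and assume $\|G\|_{L^2(B_4)}+\|\varphi\|_{W^{1,\infty}}\le1$. For $2B\subset B_4$, Caccioppoli's inequality, \eqref{bg} and the Sobolev-Poincar\'e inequality give
\begin{equation}\label{cacc}
\begin{split}
\av{G^2}_B^{1/2}&\le CR^{-1}\av\varrho_B^{-1/2}\inf_k\av{|p-k|^{5/2}}_{2B}^{2/5}+C\av{\varrho^{-1}|\varphi|^2}_{2B}^{1/2}\\
&\le C\av{G^{3/2}}_{2B}^{2/3}+C\av{\varrho^{-1}|\varphi|^2}_{2B}^{1/2}.
\end{split}
\end{equation}
By Gehring's lemma \cite[Ch.~V]{Gia}, $\|G\|_{L^{q_0}(B_3)}\le C$ for some $q_0\in(2,3)$. Hence $\sigma$ and $\nabla p$ are bounded in $L^q(B_3)$ for $q<q_0$. For $|h|\le1$,
\[
\dive\bigl(\varrho(\cdot+h)^{-1}\nabla d_hp\bigr)=\dive\bigl(d_h(\varrho^{-1}\varphi)-d_h(\varrho^{-1})\nabla p\bigr)\qquad\text{in }B_2 .
\]
Caccioppoli's inequality for this equation and \eqref{bg} bound $\|d_h\nabla p\|_{L^1(B_1)}$ by a constant times a positive power of $\omega(|h|)$. Fix $q_2\in(2,q_0)$. After interpolating, and replacing $\omega$ by a small power of itself,
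\begin{equation}\label{locell}
\|(\sigma,\nabla p)\|_{L^{q_2}(B_1)}\le C,\qquad\|d_h\sigma\|_{L^{q_2}(B_1)}\le C\omega(|h|).
\end{equation}

\emph{Step 2: large scales.} Let $E(R)=\av\varrho_{B_R}^{1/2}\av{G^2}_{B_R}^{1/2}$. We claim that, if $\dive(\varrho^{-1}\nabla p)=0$ in $B_R$ with $R\ge1$, then
\begin{equation}\label{decay}
E(1)\le C_\epsilon R^\epsilon E(R).
\end{equation}
We use a compactness argument of the type introduced in \cite{AL}, and the following result of \cite{CKV}. An $H^1$ solution of $\dive(\mathsf a(x_1)\nabla p)=0$ in $B_1$, with $\mathsf a$ measurable and uniformly elliptic, satisfies $\|\nabla p\|_{L^\infty(B_{1/2})}\le C\|\nabla p\|_{L^2(B_1)}$, where $C$ depends only on the ellipticity bounds.

There is $C_0$ such that, for each $\lambda\in(0,1/4)$, we have $E(\lambda R)\le C_0E(R)$ whenever the approximation in (B3) holds on $B_R$ with $\eta=\eta(\lambda)$ small enough. Otherwise take counterexamples with $\eta\to0$, rescaled and rotated so that $R=1$, $E(1)=1$, $\av{\log\varrho}_{B_1}=\av p_{B_1}=0$, and the linear coordinate is $x_1$. By \eqref{bg}, along a subsequence the coefficients $\varrho^{-1}$ converge in every $L^q(B_1)$ to some $\mathsf a(x_1)$ with $|\log\mathsf a|\le|c_\Omega|$. The functions $p$ converge weakly in $W^{1,3/2}$ and strongly in $L^{5/2}$ to a solution of the limit equation. Its energy is bounded, by lower semicontinuity, so it is Lipschitz on $B_{1/2}$. The first line of \eqref{cacc} then bounds $\limsup E(\lambda)$ by a constant independent of $\lambda$. This is a contradiction if $C_0$ is large.

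Choose $\lambda$ with $C_0\le\lambda^{-\epsilon}$, and iterate along the radii $\lambda^jR$. By (B3), only a bounded number of steps are exceptional. At those we use the trivial bound $E(\lambda R)\le C_\lambda E(R)$. This proves \eqref{decay}.

\emph{Step 3: the decomposition.} For $f\in L^2(\varrho^{-1}dx)$, let $\nabla p$ be its orthogonal projection onto the closure of $\nabla C_c^\infty$, and put $\mathcal Tf=\varrho^{-1}(f-\nabla p)$. Then
\[
\dive\mathcal Tf=0,\qquad\|\sqrt\varrho\,\mathcal Tf\|_{L^2}\le\|f/\sqrt\varrho\|_{L^2},\qquad\int\mathcal Tf\cdot f'=\int f\cdot\mathcal Tf' .
\]
Let $\sigma=\mathcal T\varphi=\varrho^{-1}(\varphi-\nabla p)$. If $f$ vanishes on $B_R$, $R\ge1$, then \eqref{decay} gives
\[
\Bigl|\int\sigma\cdot f\Bigr|=\Bigl|\int\varphi\cdot\mathcal Tf\Bigr|\le C_\epsilon R^{\epsilon-3/2}\|f/\sqrt\varrho\|_{L^2}.
\]
Hence $\|\sqrt\varrho\sigma\|_{L^2(|x|\ge R)}\le C_\epsilon R^{\epsilon-3/2}$ for every $\epsilon>0$.

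For large $R$, cover $\{R/8\le|x|\le2R\}$ by boundedly many balls of radius $R/100$, and apply Step 1 to each after rescaling. For every $\epsilon>0$, the fields $R^{3-\epsilon}(\sigma,\nabla p)(R\,\cdot)$ then satisfy \eqref{locell} on $\{1/8\le|x|\le2\}$ for small $h$, with a constant $C_\epsilon$. On any fixed ball, Step 1 applies directly.

Let $\chi_k=\chi(2^{-k}\cdot)$. Let $\Bog_k$ be the Bogovskii operator of $\{2^{k-1}<|x|<2^k\}$, obtained by scaling, and let $\bar p_k$ be the mean of $p$ there. Since $\int\sigma\cdot\nabla\chi_k=0$, we may set $\Sigma_0=0$ and
\begin{gather*}
\Sigma_k=\chi_k\sigma-\Bog_k(\sigma\cdot\nabla\chi_k),\qquad\sigma_k=\Sigma_k-\Sigma_{k-1},\\
p_k=\chi_k(p-\bar p_k),\qquad e_k=\varrho\,\Bog_k(\sigma\cdot\nabla\chi_k)-(p-\bar p_k)\nabla\chi_k .
\end{gather*}
Then $\dive\sigma_k=0$ and $\varphi=\chi_k\varphi=\varrho\Sigma_k+\nabla p_k+e_k$. For $k\ge2$, both $\sigma_k$ and $e_k$ are supported in $\{2^{k-2}\le|x|\le2^k\}$. The stated bounds follow from the preceding paragraph, the boundedness of $\Bog$, Poincar\'e's inequality, Sobolev embedding and \eqref{bg}, provided the power of $\omega$ in Step 1 was taken small enough.
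\end{proof}

\begin{thebibliography}{99}
\bibitem{AGZ} H. Abidi, G. Gui and P. Zhang, On the well-posedness of three-dimensional inhomogeneous Navier-Stokes equations in the critical spaces. {\it Arch. Ration. Mech. Anal.}, {\bf204} (2012), 189-230.
\bibitem{AMS} J.-P. Adogbo, P. B. Mucha and M. Szlenk, Inhomogenous Navier-Stokes equations with unbounded density. arXiv:2411.05438.
\bibitem{AF} P. Auscher and D. Frey, On the well-posedness of parabolic equations of Navier-Stokes type with $\BMO^{-1}$ data. {\it J. Inst. Math. Jussieu}, {\bf16} (2017), 947-985.
\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization. {\it Comm. Pure Appl. Math.}, {\bf40} (1987), 803-847.
\bibitem{BDGP} A. Kh. Balci, L. Diening, R. Giova and A. Passarelli di Napoli, Elliptic equations with degenerate weights. {\it SIAM J. Math. Anal.}, {\bf54} (2022), 2373-2412.
\bibitem{CMP} M. Cannone, Y. Meyer and F. Planchon, Solutions auto-similaires des \'equations de Navier-Stokes. {\it S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles} (1993-1994), Exp. VIII.
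\bibitem{CKV} M. Chipot, D. Kinderlehrer and G. Vergara-Caffarelli, Smoothness of linear laminates. {\it Arch. Ration. Mech. Anal.}, {\bf96} (1986), 81-96.
\bibitem{D03} R. Danchin, Density-dependent incompressible viscous fluids in critical spaces. {\it Proc. Roy. Soc. Edinburgh Sect. A}, {\bf133} (2003), 1311-1334.
\bibitem{D04} R. Danchin, Local and global well-posedness results for flows of inhomogeneous viscous fluids. {\it Adv. Differential Equations}, {\bf9} (2004), 353-386.
\bibitem{DM} R. Danchin and P. B. Mucha, A Lagrangian approach for the incompressible Navier-Stokes equations with variable density. {\it Comm. Pure Appl. Math.}, {\bf65} (2012), 1458-1480.
\bibitem{DV} R. Danchin and I. Vasilyev, Density-dependent incompressible Navier-Stokes equations in critical tent spaces. arXiv:2305.09027.
\bibitem{DW} R. Danchin and S. Wang, Global unique solutions for the inhomogeneous Navier-Stokes equations with only bounded density, in critical regularity spaces. {\it Comm. Math. Phys.}, {\bf399} (2023), 1647-1688.
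\bibitem{Galdi} G. P. Galdi, {\it An Introduction to the Mathematical Theory of the Navier-Stokes Equations. Steady-State Problems}, 2nd ed., Springer, 2011.
\bibitem{Gia} M. Giaquinta, {\it Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems}, Princeton University Press, 1983.
\bibitem{HSWZZ} T. Hao, F. Shao, D. Wei, P. Zhang and Z. Zhang, Global well-posedness and self-similar solution of the inhomogeneous Navier-Stokes system. arXiv:2412.00390.
\bibitem{HSWZ} T. Hao, F. Shao, D. Wei and Z. Zhang, Global well-posedness of inhomogeneous Navier-Stokes equations with bounded density. arXiv:2406.19907.
\bibitem{H95} D. Hoff, Global solutions of the Navier-Stokes equations for multidimensional compressible flow with discontinuous initial data. {\it J. Differential Equations}, {\bf120} (1995), 215-254.
\bibitem{H06} D. Hoff, Uniqueness of weak solutions of the Navier-Stokes equations of multidimensional, compressible flow. {\it SIAM J. Math. Anal.}, {\bf37} (2006), 1742-1760.
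\bibitem{HN} R. Hu, Q.-H. Nguyen, F. Shao, D. Wei, P. Zhang and Z. Zhang, Solutions of the 3D inhomogeneous incompressible Navier-Stokes system with initial velocity in $\VMO^{-1}$. arXiv:2606.20207.
\bibitem{HPZ} J. Huang, M. Paicu and P. Zhang, Global well-posedness of incompressible inhomogeneous fluid systems with bounded density or non-Lipschitz velocity. {\it Arch. Ration. Mech. Anal.}, {\bf209} (2013), 631-682.
\bibitem{Kim} H. Kim, A blow-up criterion for the nonhomogeneous incompressible Navier-Stokes equations. {\it SIAM J. Math. Anal.}, {\bf37} (2006), 1417-1434.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier-Stokes equations. {\it Adv. Math.}, {\bf157} (2001), 22-35.
\bibitem{KY} H. Kozono and M. Yamazaki, Semilinear heat equations and the Navier-Stokes equation with distributions in new function spaces as initial data. {\it Comm. Partial Differential Equations}, {\bf19} (1994), 959-1014.
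\bibitem{Lions} P.-L. Lions, {\it Mathematical Topics in Fluid Mechanics. Vol. 1}, Oxford University Press, 1996.
\bibitem{Shen} Z. Shen, $L^p$ estimates for Schr\"odinger operators with certain potentials. {\it Ann. Inst. Fourier}, {\bf45} (1995), 513-546.
\bibitem{Z} P. Zhang, Global Fujita-Kato solution of 3-D inhomogeneous incompressible Navier-Stokes system. {\it Adv. Math.}, {\bf363} (2020), 107007.
\end{thebibliography}
\end{document}
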